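# Neutrino Mixing from the Cabibbo Angle in Binary Tetrahedral Flavor Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the renormalizable $T'\times Z_2$ model in which quarks and leptons share two Higgs triplets. Its main prediction, $\theta_{13}=\sqrt2\,|\pi/4-\theta_{23}|$, is now excluded, and it never produced the solar mass splitting. We reassign the light right-handed quarks, take the shared vacuum to be real, and solve the resulting model exactly at tree level. The Cabibbo angle becomes half the angle between the two triplet vacua, and the old correlation becomes a limit of an exact sum rule that includes CP violation. For every real vacuum, the normal hierarchy then requires $|\sin^2\theta_{23}-\frac12|<0.023$ and $m_1<14$ meV. One simple alignment leaves four parameters for seven measured quantities, and we prove that its solution is unique up to two signs. It gives $\sin^2\theta_{13}=0.0233\pm0.0004$, $\sin^2\theta_{23}=0.510$, $\delta=1.19\pi$ and $m_1=7.9$ meV. Tilting this vacuum by less than one degree puts all seven quantities within the $1\sigma$ ranges of the quark data and of a December 2026 global neutrino fit.

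# 1 Introduction

## 1.1 Overview

Neutrino physics has become a precision subject. With the second JUNO release [1], the solar and reactor angles are both known to about one percent, and the normal hierarchy is preferred at nearly $4\sigma$ [2, 3]. Many mixing relations that agreed with the data a decade ago no longer do.

One of them came from the binary tetrahedral group, $T'$. Its appeal was that a single Higgs triplet gave mass to both the neutrinos and the down-type quarks, so that the Cabibbo angle carried information about lepton mixing. We aim to show that this idea can be made exact and can agree with present data.

The rest of this chapter reviews earlier work and fixes our notation. Chapter 2 introduces the revised model and finds the Cabibbo angle. Chapter 3 solves the neutrino sector and compares it with experiment. We close with the tests and limitations of the model. The scalar potential and the uniqueness proof are given in appendices. Every number below follows by direct arithmetic from the displayed formulas.

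## 1.2 The $T'$ Model and Its Successors

*The model reviewed here was developed in Refs. [4–6] and is collected in Eby's dissertation [7].*

The minimal model obtained tribimaximal mixing and $\tan2\Theta_{12}=\sqrt2/3$ from one vacuum. Perturbing that vacuum to first order gave

$$\theta_{13}=\sqrt2\,\left|\frac\pi4-\theta_{23}\right| . \tag{1}$$

Several problems were left open in Ref. [7]. There was no solar splitting, $\delta$ was set to zero, and $m_d^2/m_s^2$ came out a hundred times too large. Using the measured Cabibbo angle as an input led to $\theta_{13}\approx25^\circ$–$31^\circ$. Today Eq. (1) itself requires $\sin^2\theta_{23}=0.395$ or $0.605$, outside the $3\sigma$ ranges of Refs. [2, 3].

Other relations are also under pressure:

- The best-known quark-lepton link, $\sin\theta_{13}=\sin\Theta_{12}/\sqrt2$ [8], gives $\sin^2\theta_{13}=0.0253$, more than $5\sigma$ too high.
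- The trimaximal patterns TM$_2$ and TM$_1$ give $\sin^2\theta_{12}=0.341$ and $0.318$ [9], now about $6\sigma$ and $2.4\sigma$ too high. The Littlest Seesaw [10] inherits the second value.

Economical modular models [11] describe the leptons with very few parameters, and a recent $T'$ seesaw [12] fits the neutrino data. Neither relates the lepton angles to the Cabibbo angle.

Several of our ingredients are borrowed. Placing quarks in a doublet and a singlet of $T'$ goes back to Refs. [13]. The Cabibbo angle was treated as a mismatch between two symmetry-breaking directions in Refs. [14]. King [15] used one vacuum for both the neutrinos and a leading-order value $\Theta_{12}\approx1/4$. It is also known that a real neutrino mass matrix in the basis below gives $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$ [16], which is a limit of our model. To our knowledge, the exact relations and the predictions derived here are new.

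## 1.3 Group Theory and Data

We regard $T'$ as a subgroup of $SU(2)$ with defining doublet $2_1$. The singlets are $1_{1,2,3}$, and $2_k=2_1\times1_k$. In the Ma–Rajasekaran basis [17], the triplet is an ordinary vector, on which $T'$ acts by cyclic permutations and even sign changes.

We need two products. Two triplets contain the three singlets $\sum_j\omega^{kj}a_jb_j$, where $\omega=e^{2\pi i/3}$. The product $\bar2_1\times2_1=1_1+3$ has the unit matrix and the Pauli matrices $\vec\sigma$ as its Clebsch–Gordan coefficients. We write

$$n=\tfrac1{\sqrt3}(1,1,1)^T,\qquad f=\tfrac1{\sqrt3}(1,\omega,\omega^2)^T,\qquad f\bar f^{\,T}+\bar f f^T=1-nn^T .$$

Throughout we assume the normal hierarchy and use the fit of Ref. [2]:

$$\Delta m^2_{31}=2.509\times10^{-3}\ {\rm eV}^2,\quad r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=0.02975(35),\quad \sin^2\theta_{12}=0.3047(56). \tag{2}$$

For the quarks we take $|V_{cd}|=0.22487(68)$ and $|V_{ud}|=0.97435(16)$ [18].

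# 2 A Revised $T'$ Model

## 2.1 Assumptions

The symmetry remains $T'\times Z_2$, with these assignments.

| Fields | $(T',Z_2)$ |
|---|---|
| $L_L$ | $(3,+)$ |
| $e_R,\ \mu_R,\ \tau_R$ | $(1_1,-),\ (1_2,-),\ (1_3,-)$ |
| $N^{(1)}_R,\ N^{(2)}_R,\ N^{(3)}_R$ | $(1_1,+),\ (1_2,+),\ (1_3,+)$ |
| Light quarks $Q_L,\ \mathcal C_R,\ \mathcal S_R$ | $(2_1,+),\ (2_1,-),\ (2_1,+)$ |
| Third family $\mathcal Q_L,\ t_R,\ b_R$ | $(1_1,+),\ (1_1,+),\ (1_2,-)$ |
| $H_3,\ H_3'$ | $(3,+),\ (3,-)$ |
| $H_{1_1},\ H'_{1_1},\ H_{1_3},\ H'_{2_3}$ | $(1_1,+),\ (1_1,-),\ (1_3,-),\ (2_3,-)$ |

There are four changes from the minimal model of Ref. [7]. The light right-handed quarks $\mathcal C_R=(u,c)_R$ and $\mathcal S_R=(d,s)_R$ now lie in $2_1$. The electron is the trivial singlet. The Higgs singlet $H'_{1_1}$ is added. Finally, we include $H'_{2_3}$, the doublet called option **B** there.

The most general renormalizable fermion couplings are

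$$\begin{aligned}\mathcal L_Y={}&\sum_{\ell}Y_\ell\,(\bar L_LH_3')\,\ell_R+\sum_kY_k\,(\bar L_L\tilde H_3)N^{(k)}_R+\tfrac12M_1N^{(1)}_RN^{(1)}_R+M_{23}N^{(2)}_RN^{(3)}_R\\&+\bar Q_L\big(Y_{\mathcal C}\tilde H'_{1_1}+Y'_{\mathcal C}\,\vec\sigma\cdot\tilde H_3'\big)\mathcal C_R+\bar Q_L\big(Y_{\mathcal S}H_{1_1}+Y'_{\mathcal S}\,\vec\sigma\cdot H_3\big)\mathcal S_R\\&+Y_t\bar{\mathcal Q}_L\tilde H_{1_1}t_R+Y_b\bar{\mathcal Q}_LH_{1_3}b_R+Y_{Qb}\bar Q_LH'_{2_3}b_R+{\rm h.c.}\end{aligned}\tag{3}$$

All couplings may be complex. Our one dynamical assumption concerns the triplet vacua:

$$\langle H_3'\rangle\propto(1,1,1),\qquad\langle H_3\rangle\propto z=(z_1,z_2,z_3)\ \text{ with } z \text{ real}. \tag{4}$$

The vector $z$ is automatically real when $\langle H_3\rangle$ is induced by a real scalar triplet. Appendix A gives a renormalizable potential whose global minima have this form.

Normalizing $z_1+z_2+z_3=3$, we may write

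$$z_j=1+2\sqrt P\cos\Big(\varphi+\frac{2\pi j}3\Big),\qquad R\equiv P^{3/2}\cos3\varphi . \tag{5}$$

The angle $\vartheta$ between the two vacua obeys $\tan^2\vartheta=2P$, and $\varphi$ is the azimuth of $z$ about $n$. We call the vacuum *planar* when $R=0$. An example is $z=(1,1,1)+\sqrt{3P}\,(1,0,-1)$.

## 2.2 The Cabibbo Angle

With the third family listed last, Eq. (3) gives

$$M_u=\begin{pmatrix}a_u+b_u\,\vec\sigma\cdot n&0\\0&m_t\end{pmatrix},\qquad M_d=\begin{pmatrix}D&w\\0&m\end{pmatrix},\qquad D=a_d+b_d\,\vec\sigma\cdot z, \tag{6}$$

where $w\propto\langle H'_{2_3}\rangle$. Whatever the complex coefficients, $u_L$ and $c_L$ are the eigenvectors of $\vec\sigma\cdot n$. Likewise, $DD^\dagger$ is a real combination of $1$ and $\vec\sigma\cdot z$.

Because $M_d$ is block triangular, the upper $2\times2$ block of $(M_dM_d^\dagger)^{-1}$ is exactly $G=(DD^\dagger)^{-1}$. In the $(u,c)$ basis, $G_{\alpha\beta}=\sum_jV_{\alpha j}V^*_{\beta j}/m_j^2$. The traceless part of $G$ is proportional to $\vec\sigma\cdot z$, so

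$$|\tan\vartheta|=\frac{2|G_{uc}|}{|G_{uu}-G_{cc}|}. \tag{7}$$

Subtracting $m_s^{-2}$ times the unit matrix leaves this ratio unchanged and removes the strange quark from the sum. The bottom term is then smaller than the down term by $(m_d/m_s)^2|V_{cb}|^2<10^{-5}$. To that accuracy we have our first result,

$$\textbf{(I)}\qquad\vartheta=2\Theta_{12},\qquad P=\tfrac12\tan^22\Theta_{12}=0.11885(85), \tag{8}$$

where $\tan\Theta_{12}=|V_{cd}/V_{ud}|$.

The quark sector imposes no other condition. To see this, take $K=V{\rm diag}(m_d^2,m_s^2,m_b^2)V^\dagger$ from experiment. Choose $m=\sqrt{K_{33}}$ and $w_\alpha=K_{\alpha3}/m$. We then need $DD^\dagger=G^{-1}$. By Eq. (7), the axis of $G^{-1}$ makes the right angle with $n$, and rephasing $u$ and $c$ rotates this axis onto $z$. The coefficients $a_d$ and $b_d$ supply the two eigenvalues. All six quark masses and the full CKM matrix are therefore reproduced.

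## 2.3 The Neutrino Mass Matrix

The columns of the charged-lepton mass matrix are proportional to $n$, $f$ and $\bar f$, which thus define the flavors $e$, $\mu$ and $\tau$. With $Z={\rm diag}(z_1,z_2,z_3)$, the Dirac neutrino columns are proportional to $Y_1Zn$, $Y_2Zf$ and $Y_3Z\bar f$. The seesaw gives

$$M_\nu=y\,M,\qquad M=Z\big[1+(x-1)\,nn^T\big]Z,\qquad x=\frac{Y_1^2M_{23}}{Y_2Y_3M_1}. \tag{9}$$

The phase of $y$ is unphysical, and the phase of $x$ is the only CP-violating phase among the couplings in Eq. (9).

There are five real parameters: $P$, $R$, $|y|$, $X={\rm Re}\,x$ and $q=|x|^2\ge X^2$. The Cabibbo angle has already fixed $P$, and a planar vacuum also fixes $R$.

# 3 Neutrino Mixing

## 3.1 Exact Solution

Let $\mathcal H=M^\dagger M$, with eigenvalues $\lambda_i=m_i^2/|y|^2$, and let $\Delta=\lambda_3-\lambda_1$. Define

$$p=z_1z_2z_3=1-3P+2R,\qquad\tilde z=(z_2z_3,\,z_3z_1,\,z_1z_2),\qquad\tilde Z={\rm diag}(\tilde z).$$

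Newton's identities give the moments $A_k=\frac13\sum_jz_j^k$ and $B_k=\frac13\sum_j\tilde z_j^k$:

$$\begin{aligned}&A_1=1,&&A_2=1+2P,&&A_3=9P+p,&&A_4=3A_2^2-2B_2,\\&B_1=1-P,&&B_2=3B_1^2-2p,&&B_3=9B_1^3-9B_1p+p^2,&&B_4=3B_2^2-2A_2p^2 .\end{aligned}\tag{10}$$

The model is solvable because the adjugate of $M$ has the same form as $M$:

$${\rm adj}\,M=\tilde Z\big[x+(1-x)\,nn^T\big]\tilde Z . \tag{11}$$

Taking the squared norms of $M$, ${\rm adj}\,M$, $\det M$, $Mn$ and $({\rm adj}\,M)n$, we obtain

$$\begin{aligned}I_1&={\rm tr}\,\mathcal H=(2X+1)A_4+|x-1|^2A_2^2,\\ I_2&={\rm tr\,adj}\,\mathcal H=(q+2X)B_4+|x-1|^2B_2^2,\\ I_3&=\det\mathcal H=q\,p^4,\\ h&=\mathcal H_{ee}=A_4+2(X-1)A_3+|x-1|^2A_2,\\ k&=({\rm adj}\,\mathcal H)_{ee}=qB_4+2(X-q)B_1B_3+|x-1|^2B_1^2B_2 .\end{aligned}\tag{12}$$

All five are affine in $X$ and $q$. The $\lambda_i$ are the roots of $\lambda^3-I_1\lambda^2+I_2\lambda-I_3$. The usual formula for the spectral projectors gives

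$$|U_{\alpha i}|^2=\frac{\lambda_i^2-(I_1-\mathcal H_{\alpha\alpha})\lambda_i+({\rm adj}\,\mathcal H)_{\alpha\alpha}}{\prod_{j\ne i}(\lambda_i-\lambda_j)} . \tag{13}$$

Setting $\alpha=e$ yields $\theta_{12}$ and $\theta_{13}$.

For the other two rows, only the imaginary part of a Hermitian matrix distinguishes $f$ from $\bar f$. With $u=Zn$ and $v=Z^3n$, Eq. (9) gives

$${\rm Im}\,\mathcal H={\rm Im}\,x\,(vu^T-uv^T).$$

The real and imaginary parts of $\sqrt2f$ form an orthonormal frame with $n$. Hence $\mathcal H_{\mu\mu}-\mathcal H_{\tau\tau}=\pm2\,{\rm Im}\,x\;n\cdot(u\times v)$, with a sign fixed by the orientation of that frame.

The triple product is

$$n\cdot(u\times v)=\frac{(z_1+z_2+z_3)\,W(z)}{3\sqrt3},\qquad W(z)=\prod_{i<j}(z_j-z_i),$$

and $W^2=108\,(P^3-R^2)$. Therefore

$$\Xi\equiv\mathcal H_{\mu\mu}-\mathcal H_{\tau\tau}=\pm12\,{\rm Im}\,x\,\sqrt{P^3-R^2}. \tag{14}$$

By Eq. (11), ${\rm Im\,adj}\,\mathcal H$ has the same form with $z$ replaced by $\tilde z$. Now $\sum\tilde z_j=3B_1$, and $W(\tilde z)=-p\,W(z)$. It follows that

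$$({\rm adj}\,\mathcal H)_{\mu\mu}-({\rm adj}\,\mathcal H)_{\tau\tau}=-\Lambda\,\Xi,\qquad\Lambda\equiv(1-P)\,p .$$

Inserting these two differences into Eq. (13) gives

$$d_i\equiv|U_{\mu i}|^2-|U_{\tau i}|^2=\frac{\Xi\,(\lambda_i-\Lambda)}{\prod_{j\ne i}(\lambda_i-\lambda_j)} . \tag{15}$$

## 3.2 Correlated Predictions

In the standard parametrization,

$$d_3=-c_{13}^2\cos2\theta_{23},\qquad d_2=(c_{12}^2-s_{12}^2s_{13}^2)\cos2\theta_{23}-s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .$$

Eliminating $\Xi$ between $d_2$ and $d_3$ gives the exact sum rule

$$\textbf{(II)}\qquad s_{13}\sin2\theta_{12}\cos\delta=\big(c_{12}^2-s_{12}^2s_{13}^2+\rho\,c_{13}^2\big)\cot2\theta_{23},\qquad\rho=\frac{\Lambda-\lambda_2}{r\,(\lambda_3-\Lambda)} . \tag{16}$$

This contains the old correlation. In our basis, the vacuum of Ref. [7] is $z\propto(0,1,1)$. There $\Lambda=0$ and the state called $\nu_2$ is massless, so $d_2=0$ and the $\rho$ term is absent. With $s_{12}^2=1/3$, $\cos\delta=\pm1$ and small deviations, Eq. (16) reduces to Eq. (1).

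The measured Cabibbo angle instead forces $\rho$ to be large, as we now show. We keep $P$ at its central value and allow any $x$ and any $|R|\le P^{3/2}=0.04097$. From the neutrino data we use only

$$r\le0.031,\qquad s_{12}^2\le\tfrac13,\qquad s_{13}^2\le0.024,$$

which hold throughout the $3\sigma$ ranges of Ref. [2]. Over this range of $R$, we have $0.5615\le p\le0.7254$ and $B_2\ge0.8784$.

**The light masses.** For real $x$, the characteristic polynomial of $M$ is

$$\mu^3-(x+2)A_2\mu^2+(2x+1)B_2\mu-xp^2 .$$

At $x_0=-\frac12(1+\ell/B_2)$ it factors as $(\mu^2-\ell)\big(\mu-(x_0+2)A_2\big)$, provided that

$$p^2=A_2\,\ell\,\frac{3B_2-\ell}{B_2+\ell}. \tag{17}$$

The right side vanishes at $\ell=0$ and exceeds $0.527>p^2$ at $\ell=0.185$. There is therefore a root $\ell<0.185$, and Eq. (17) then shows that $\ell\le0.351\,p^2$. The third eigenvalue, $(x_0+2)A_2$, exceeds $1.7$.

For any complex $x$, the difference $M(x)-M(x_0)=(x-x_0)uu^T$ vanishes on the plane $u^T\xi=0$. On this plane $|M\xi|^2\ge\ell|\xi|^2$. Equality holds on the line where the plane meets the degenerate eigenspace of $M(x_0)^2$. The min-max principle gives the interlacing [19]

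$$\lambda_1\le\ell\le\lambda_2 . \tag{18}$$

In particular,

$$0.384\le(1-P)p-0.351p^2\le\Lambda-\lambda_1<0.64 .$$

**The heavy mass.** Eq. (12) gives

$$\begin{aligned}I_1&=4.0429+8R+(1.9581+16R)X+1.5319\,q,\\ I_1-3h&=3.0755-4R-(0.8943-4R)X-2.1812\,q .\end{aligned}\tag{19}$$

Using $q\ge X^2$ and completing squares, we find $I_1\ge3.255$ and $I_1-3h\le3.368$. In terms of observables,

$$I_1=3\lambda_1+(1+r)\Delta,\qquad I_1-3h=\Delta\big[1+r(1-3|U_{e2}|^2)-3s_{13}^2\big]\ge0.928\,\Delta . \tag{20}$$

Together these give $2.61\le\Delta\le3.63$.

**The bound.** We now have

$$\rho\ge\frac{0.384-0.031\times3.63}{0.031\,(3.63-0.384)}>2.69 .$$

The bracket in Eq. (16) therefore exceeds $22\,s_{13}\sin2\theta_{12}$. Also $m_1^2/\Delta m^2_{31}=\lambda_1/\Delta<0.071$. For **every real vacuum**, then,

$$\textbf{(III)}\qquad\Big|\sin^2\theta_{23}-\frac12\Big|\le\frac{|\cos\delta|}{44}<0.023,\qquad\cos\delta\,\cos2\theta_{23}\ge0,\qquad m_1<14\ {\rm meV}. \tag{21}$$

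The atmospheric angle must lie close to maximal, and its octant is tied to the sign of $\cos\delta$.

## 3.3 Direct Predictions

For the planar vacuum, Eq. (12) becomes

$$\begin{aligned}I_1&=4.042853+1.958101X+1.531901q,&h&=0.322452+0.950800X+1.237700q,\\ I_2&=1.086548+2.296421X+3.321306q,&k&=0.809327+0.969405X+0.456027q,\\ I_3&=0.171419\,q .\end{aligned}\tag{22}$$

The inputs $r$ and $\theta_{12}$ determine $X$ and $q$, and $\Delta m^2_{31}$ determines $|y|$. Appendix B proves that there is at most one solution with $\sin^2\theta_{13}\le0.05$.

That solution is shown in the first column below. The second column shows a tilted vacuum, with $R$ adjusted to the measured $\theta_{13}$. Both can be checked by substitution in Eqs. (10)–(14).

| | Planar | Tilted |
|---|---|---|
| $R$ | $0$ | $-0.00183$ |
| $X$ | $-0.48533$ | $-0.48437$ |
| $q$ | $0.25805$ | $0.25643$ |
| $I_1,\ I_2,\ I_3$ | $3.48784,\ 0.82909,\ 0.044235$ | $3.48678,\ 0.81898,\ 0.042965$ |
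| $h,\ k$ | $0.18039,\ 0.45652$ | $0.17552,\ 0.45236$ |
| $\lambda_1,\ \lambda_2,\ \lambda_3$ | $0.07904,\ 0.17296,\ 3.23584$ | $0.07740,\ 0.17143,\ 3.23794$ |
| $\Lambda,\ \lvert\Xi\rvert$ | $0.56698,\ 0.07376$ | $0.56375,\ 0.07255$ |
| $\rho$ | $4.96$ | $4.93$ |
| $\lvert y\rvert$ (meV) | $28.19$ | $28.18$ |

For the planar vacuum, Eq. (13) gives $s_{13}^2=0.02325$. Eq. (15) gives $|\cos2\theta_{23}|=0.0208$, and Eq. (16) gives $|\cos\delta|=0.822$.

The signs of ${\rm Im}\,x$ and $\sin3\varphi$ remain free. Reversing both sends $\delta\to-\delta$. Reversing only the second exchanges $\mu$ and $\tau$. The four possibilities are

$$\textbf{(IV)}\qquad(\sin^2\theta_{23},\,\delta)=(0.510,\ 180^\circ\pm35^\circ)\quad\text{or}\quad(0.490,\ \pm35^\circ). \tag{23}$$

The data favor $\delta=215^\circ$ among these, and we adopt that choice.

Raising $P$, $r$ or $s_{12}^2$ by one standard deviation shifts $s_{13}^2$ by $+0.00032$, $+0.00015$ or $-0.00006$, respectively. None of these changes moves $\sin^2\theta_{23}$ by as much as $0.001$, $\delta$ by $1^\circ$, or $m_1$ by $0.2$ meV.

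## 3.4 Comparison with Data

In the next table, inputs carry an asterisk. The effective Majorana mass is $m_{\beta\beta}=|y\,n^TMn|=|y|\,|x+2P|$.

| | Planar (4 parameters) | Tilted (5 parameters) | Best value ($1\sigma$ range) [2, 18] |
|---|---|---|---|
| $\Theta_{12}$ | $13.00^\circ$\* | $13.00^\circ$\* | $13.00^\circ\pm0.04^\circ$ |
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | $7.465$\* | $7.465$\* | $7.465$ (7.386–7.538) |
| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | $2.509$\* | $2.509$\* | $2.509$ (2.496–2.523) |
| $\sin^2\theta_{12}$ | $0.3047$\* | $0.3047$\* | $0.3047$ (0.2993–0.3104) |
| $\sin^2\theta_{13}$ | $0.0233\pm0.0004$ | $0.02218$\* | $0.02218$ (0.02162–0.02273) |
| $\sin^2\theta_{23}$ | $0.510$ | $0.510$ | $0.491$ (0.470–0.538) |
| $\delta/\pi$ | $1.19$ | $1.19$ | $1.186$ (1.052–1.343) |
| $m_1,m_2,m_3$ (meV) | $7.9,\ 11.7,\ 50.7$ | $7.8,\ 11.7,\ 50.7$ | not measured |
| $m_{\beta\beta}$ (meV) | $8.2$ | $8.1$ | not measured |

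The planar vacuum predicts $\theta_{13}=8.77^\circ$, against a measured $8.56^\circ$. With both errors included, the difference is $1.6\sigma$. Its values of $\theta_{23}$ and $\delta$ lie inside the $1\sigma$ ranges.

The tilted vacuum differs from the planar one by only $0.85^\circ$ in azimuth. It removes the difference in $\theta_{13}$ and leaves the other predictions almost unchanged.

The independent fit of Ref. [3] prefers $\sin^2\theta_{23}=0.546$ and $\delta=1.08\pi$. Our $\theta_{23}$ lies within its $2\sigma$ range, and our $\delta$ lies just within its $1\sigma$ range. These comparisons use one-parameter intervals rather than a joint likelihood.

# 4 Conclusions

## 4.1 Further Tests

The broadest test is Eq. (21). If DUNE or Hyper-Kamiokande finds $\sin^2\theta_{23}$ outside $0.477$–$0.523$, no real vacuum survives with the normal hierarchy. The same is true if they find the first octant together with $\cos\delta<0$. The two explicit solutions are tested more sharply by $\delta\simeq215^\circ$, and a better value of $\theta_{13}$ would distinguish between them.

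Both solutions give $\sum m_i=70$ meV. This is slightly above the DESI 95% limit of 64 meV in $\Lambda$CDM, and well below the limit of 0.16 eV with evolving dark energy [20]. Cosmology may therefore provide the first decisive test. The value $m_{\beta\beta}\simeq8$ meV is near the projected reach of the most ambitious double-beta decay searches.

## 4.2 Outstanding Questions

The alignments in Eq. (4) are assumptions. Appendix A realizes them as global minima, but its potential is not the most general one, and the omitted terms must be small.

Our results hold at tree level. Standard Model running is known to be negligible for a normal spectrum this light [21], but we have not computed threshold corrections from the heavy scalars.

The charged-fermion masses and the other three CKM parameters are reproduced rather than predicted. The small ratios $m_u/m_c$ and $m_d/m_s$ require cancellations between singlet and triplet terms.

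We have proved uniqueness only for the planar vacuum. For general $R$ we have the bounds in Eq. (21) and the explicit tilted solution, but we have not excluded further solutions. We have not studied the inverted hierarchy. Finally, we do not claim fewer parameters than the leanest lepton-only models [10, 11]. Our gain over them is an exact link to the quarks.

## 4.3 Summation

A Higgs triplet shared between quarks and neutrinos can tie their mixings together quantitatively. The first-order relation of Ref. [7] is replaced by an exact sum rule, now accompanied by a solar splitting, CP violation, absolute neutrino masses and a realistic quark sector. With the planar vacuum, the Cabibbo angle and three measured neutrino parameters fix the other three, up to two signs, in agreement with current data.

# Appendix A: The Scalar Potential

Introduce three real gauge-singlet triplets: $\phi\sim(3,+)$ and $\phi',\xi\sim(3,-)$. They have no renormalizable couplings to fermions. Besides the cross product, $T'$ allows the symmetric product $(a\star b)_1=\frac12(a_2b_3+a_3b_2)$, with the other components given by cyclic permutation.

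With $\kappa_i>0$ and real $\mu_\phi$, $\alpha$, $\beta$ and $\beta'$, take

$$\begin{aligned}V={}&\kappa_1\sum_j(\phi_j'^2-F^2)^2+\kappa_2\Big[(\xi\cdot\xi-F'^2)^2+\sum_{i<j}\xi_i^2\xi_j^2\Big]\\&+\big|\mu_\phi\,\phi-\alpha\,\phi'\star\phi'-\beta\,\phi'\times\xi-\beta'\,\phi'\star\xi\big|^2\\&+\kappa_3\big(H_{1_1}^\dagger H_{1_1}-v_0^2\big)^2+\sum_a\big|M_aH_a-g_a\Phi_aH_{1_1}\big|^2 .\end{aligned}\tag{A1}$$

The last sum runs over the other five Higgs multiplets. For $H_3$ and $H_3'$ we set $\Phi_a=\phi$ and $\phi'$, and these terms are invariant. For $H'_{1_1}$, $H_{1_3}$ and $H'_{2_3}$, the $\Phi_a$ are constants, which break the symmetry softly. Their values do not enter our predictions.

The potential is renormalizable and is a sum of squares that can all vanish together. Its global minima are therefore its zeros.

At a zero, $\phi'=F(\pm1,\pm1,\pm1)$ and $\xi$ lies along a coordinate axis. Using $T'\times Z_2$, we can choose $\phi'=F(1,1,1)$ and then $\xi=\pm F'(0,1,0)$. This leaves

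$$\phi\propto\alpha F\,(1,1,1)\pm\beta F'\,(-1,0,1)\pm\tfrac12\beta'F'\,(1,0,1),\qquad\langle H_a\rangle=\frac{g_a\Phi_a}{M_a}\langle H_{1_1}\rangle . \tag{A2}$$

Thus Eq. (4) holds at every global minimum, even for complex $g_a$. The three vectors in Eq. (A2) are independent, so every real direction $z$ can be reached.

For $\beta'=0$, every global minimum is planar. This choice enlarges the symmetry of the gauge-singlet potential. The extra symmetry exchanges components 1 and 3, with $\phi$ and $\phi'$ treated as vectors and $\xi$ as an axial vector.

The $M_a$ and the singlet scales may be taken large at fixed $g_a\Phi_a/M_a$. Only one Higgs doublet then stays light, and tree-level flavor-changing neutral currents decouple.

# Appendix B: Uniqueness of the Planar Solution

Set $R=0$, and fix $0<r\le0.031$ and $0<s_{12}^2\le1/3$. We show that at most one pair $(X,q)$ reproduces these values with $s_{13}^2\le0.05$.

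Eliminating $X$ and $q$ from Eq. (22) in favor of $I_1$ and $I_3$ gives

$$E_1\equiv1.17278\,I_1+8.89471\,I_3-3.65483-I_2=0 . \tag{B1}$$

The numerator of Eq. (13) for $\alpha=e$ becomes

$$\psi(\lambda)=\lambda^2-1.64065\lambda-1.19218+(0.49507-0.51443\lambda)I_1-(1.76397-2.88096\lambda)I_3 .$$

The solar angle then imposes

$$E_2\equiv\psi(\lambda_2)+(1-r)\tan^2\theta_{12}\;\psi(\lambda_1)=0 . \tag{B2}$$

We regard $E_1$ and $E_2$ as functions of $(\lambda_1,\Delta)$, with $\lambda_2=\lambda_1+r\Delta$ and $\lambda_3=\lambda_1+\Delta$.

**The allowed region.** At $R=0$, Eq. (17) gives $\ell=0.1310$. Eq. (19) gives $I_1\ge3.417$ and $I_1-3h\le3.168$. The bracket in Eq. (20) is now at least $0.85$. Every solution therefore lies in the convex region

$$\lambda_1\le\ell\le\lambda_1+r\Delta,\qquad2.9\le\Delta\le3.75 .$$

Throughout this region,

$$0<\lambda_1<\lambda_2\le0.25,\quad0.145\le\lambda_1+\lambda_2\le0.38,\quad\lambda_3\le3.89,\quad3.0\le I_1\le4.27,\quad I_3\le0.13 .$$

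The derivatives of the invariants are

$$\begin{aligned}\partial_{\lambda_1}(I_1,I_2,I_3)&=(3,\ 2I_1,\ I_2),\\ \partial_\Delta(I_1,I_2,I_3)&=\big(1+r,\ \ \lambda_1+\lambda_2+r(\lambda_1+\lambda_3),\ \ \lambda_1(\lambda_2+r\lambda_3)\big).\end{aligned}$$

The last entry lies between $0$ and $0.049$.

**The first equation.** Using $I_2\ge\lambda_3(\lambda_1+\lambda_2)$, we find

$$\partial_{\lambda_1}E_1\ge3.51-2\lambda_3+(8.89\lambda_3-2)(\lambda_1+\lambda_2)\ge3.22-0.72\lambda_3>0,$$

$$\partial_\Delta E_1\ge1.17-0.38-0.13>0 .$$

**The second equation.** For $0\le\lambda\le0.25$, the coefficient of $I_1$ in $\psi$ lies in $[0.366,\,0.496]$, and that of $I_3$ lies in $[-1.77,\,-1.04]$. At fixed $I_1$ and $I_3$, we have $-3.84\le\partial\psi/\partial\lambda\le-2.3$. For $i=1,2$, the total derivatives therefore satisfy

$$\partial_{\lambda_1}\psi(\lambda_i)\le-2.3+3(0.496)<0,$$

$$\partial_\Delta\psi(\lambda_i)\ge0.366-1.77(0.049)-0.031(3.84)>0 .$$

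So $E_1$ increases with both variables, while $E_2$ decreases with $\lambda_1$ and increases with $\Delta$.

Suppose there were two distinct solutions, and join them by a straight segment. If $\lambda_1$ and $\Delta$ change in the same direction, or one of them stays constant, then $E_1$ is strictly monotonic along the segment. If they change in opposite directions, then $E_2$ is. In either case one of the two functions cannot vanish at both ends.

Hence $(\lambda_1,\Delta)$ is unique. It fixes $I_1$ and $I_3$, and through Eq. (22) it fixes $X$ and $q$.
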